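# Poisson Statistics as an Exact Bound on Level Fluctuations at the Anderson Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, in a large disordered system, conditioning on a level at a given energy is equivalent to retuning the potential at a single site. The spectrum seen from a typical level therefore interlaces with the spectrum seen from a typical energy. It follows that the level number is dominated in convex order by the Poisson law of the same mean. In particular, a gap of $s$ mean spacings has probability $Q_0(s)\le e^{-s}$, the spacing distribution decays with a rate $A\ge1$, and the number variance is at most $s$, so that $\kappa\le1$. The constants are optimal, and the deviations from the Poisson values are given by exact identities. For Gaussian or Cauchy disorder the results hold in every dimension, at every energy and disorder strength, and hence at the mobility edge. For the box distribution they hold whenever the typical local density of states vanishes. For random-phase networks they hold at every finite size.

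## 1. Introduction

The levels of a disordered conductor repel each other as in random-matrix theory, while those of an Anderson insulator are independent. A third kind of statistics is expected at the transition between the two phases [1,2]. Zharekeshev and Kramer [3] studied it numerically in three dimensions. They found a spacing distribution with the tail $P(s)\propto e^{-As}$, $A\approx1.9$, and a number variance $\Sigma^2(s)\approx\kappa s$, $\kappa\approx0.27$. They also found that the probability $Q_n(s)$ of having $n$ levels in an interval is Gaussian near its maximum.

Later computations supported the exponential tail against a proposed faster decay [4]. They also showed that $A$ and $\kappa$ move towards their Poisson value 1 as the dimension grows [5]. Relations between $\kappa$ and multifractal exponents have been proposed [6], and special critical ensembles have been solved [7]. A review is given in [8].

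Much less has been proved for the Anderson model itself. Poisson statistics is established in the localized regime [9]. The recent results on delocalization and bulk universality [10] concern weak disorder. To our knowledge, the best published bound on local statistics that applies at the transition is the generalized Wegner–Minami estimate of Combes, Germinet and Klein [11]. For $N$ sites and a disorder density $p$, the number $n$ of levels in an interval $I$ satisfies

$$\langle n(n-1)\cdots(n-k+1)\rangle\le(bs)^k,\qquad s=\langle n\rangle,\quad b=N|I|\,\|p\|_\infty/s\ge1. \tag{1}$$

In general $b>1$. Equation (1) then allows a variance of order $s^2$, and it does not force $Q_0(s)$ to tend to zero.

In this paper we prove an interlacing law that needs no localization. It replaces $b$ by 1, extends (1) to all convex functions of $n$, and so gives sharp bounds on each of the three statistics studied in [3].

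The use of spectral averaging [12] together with rank-one interlacing comes from [11]. Valkó and Virág [13] obtained the Palm measure of the $\mathrm{Sine}_\beta$ process by changing a boundary condition, using the independence of spectral weights and eigenvalues in that model. No such independence is available here. It is replaced by an averaging property of eigenvectors, Lemma 2, which is the main new step.

## 2. Spacing Distribution of Adjacent Levels

We consider on $N$ sites the Hamiltonian

$$H=T+\sum_xV_x|x\rangle\langle x|, \tag{2}$$

where the $V_x$ are independent with a fixed density $p$. Its eigenvalues, normalized eigenvectors and resolvent are $\lambda_j$, $\psi_j$ and $G(z)=(H-z)^{-1}$. Let $\rho(E)$ be the mean density of levels, with $\int\rho=N$.

Levels are collected from a window $J=[E_0-\eta_0,E_0+\eta_0]$, which may depend on $N$. We require

$$\eta_0\le1,\qquad \eta_0\sqrt N\to\infty,\qquad n_J:=\int_J\rho\ge cN\eta_0 \tag{3}$$

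for some fixed $c>0$. We treat two cases.

**(a)** The density $p$ is continuous, strictly positive and tends to zero at infinity. The matrix $T$ is any Hermitian matrix. It may also be random and independent of $V$, provided its entries on and above the diagonal are independent.

**(b)** The density $p$ is uniform on $[-W/2,W/2]$, $T$ is the nearest-neighbor hopping on a periodic cube with $N=L^d$, and $\operatorname{Im}G_{xx}(E_0+i\eta_0)\to0$ in probability.

Case (a) assumes nothing about the phase. It contains the lattice model with Gaussian or Cauchy disorder, and the critical power-law banded matrices [8]. For nearest-neighbor hopping and bounded $E_0$, the last condition in (3) is then automatic (Sec. 5.1).

Case (b) is the model of [3]. Its hypothesis says that the order parameter, the typical local density of states, vanishes. This is the accepted behavior at the critical point [8], and we assume it there without proof.

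In three dimensions the correlation-length exponent is $\nu\approx1.57$ [8]. One can therefore take $L^{-3/2}\ll\eta_0\ll L^{-1/\nu}$, which keeps $J$ inside the critical region.

There are two natural ways of choosing a Hamiltonian together with an energy.

- *A typical energy* $(H,E)$: draw $H$, and draw $E\in J$ independently with density $\rho/n_J$.
- *A typical level* $(H^0,E^0)$: use the law $\langle F(H^0,E^0)\rangle=n_J^{-1}\big\langle\sum_{\lambda_j\in J}F(H,\lambda_j)\big\rangle$.

For all but finitely many $E$, exactly one value of $V_x$ makes $E$ an eigenvalue. Denote the Hamiltonian with that value by $H^{x,E}$.

**Theorem 1.** *Assume (3) and either (a) or (b). The two laws can be coupled so that, with probability tending to one, $E^0=E$ and $H^0=H^{x,E}$ for a random site $x$.*

The proof is given in Sec. 5. We first draw the consequences.

Unfold the spectrum with $\bar N(E)=\int_{-\infty}^E\rho$. Let $\Xi_N$ be the point process $\{\bar N(\lambda_j)-\bar N(E)\}$ built from $(H,E)$, and let $\Xi_N^0$ be built in the same way from $(H^0,E^0)$. We write $\Xi(I)$ for the number of points in $I$. The *Palm version* of a stationary process is that process seen from a typical one of its points [14].

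**Theorem 2.** *Under the same assumptions, the sequence $\Xi_N$ is tight. Every limit $\Xi$ is a stationary simple point process of unit density. It can be coupled with its Palm version $\Xi^0$ so that*

$$|\Xi(I)-\Xi^0(I)|\le1\quad\text{for all bounded intervals } I. \tag{4}$$

*Proof.* The unfolded levels have mean density one on $[0,N]$, and $\bar N(E)$ is uniform on an interval of length $n_J\to\infty$. Hence $\Xi_N$ is tight and its limits are stationary.

A rank-one perturbation changes the number of levels in any interval by at most one. By Theorem 1, the pair $(\Xi_N,\Xi^0_N)$ satisfies (4) with probability tending to one. The pair is therefore tight, and (4) holds for every joint limit.

Let $F$ be bounded and let $\varphi$ be continuous with compact support. Averaging over $E$ first gives

$$\Big\langle\sum_{t\in\Xi_N}\varphi(t)F(\Xi_N-t)\Big\rangle=\langle F(\Xi_N^0)\rangle\int\varphi+O(\|F\|_\infty/n_J). \tag{5}$$

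Take for $F$ the indicator that a fixed interval $[-R,R]$ contains more than $m$ points. Tightness of $\Xi^0_N$ then shows that the counts $\Xi_N(I)$ are uniformly integrable. So (5) passes to the limit for continuous $F$. The limiting identity says that $\Xi$ has unit density and Palm version $\Xi^0$.

Finally, $\Xi(\{0\})=0$ by stationarity. Thus $\Xi^0(\{0\})=1$ by (4), and $\Xi$ is simple. ∎

For network models no limit is needed. Let $U=\operatorname{diag}(e^{i\phi_x})S$, with independent uniform phases and any fixed $N\times N$ unitary $S$. This includes the Chalker–Coddington model [15] at the quantum Hall transition.

**Theorem 2′.** *For every $N$ and $S$, the eigenphases of $U$, continued periodically and multiplied by $N/2\pi$, form a process with the properties of $\Xi$ in Theorem 2.*

*Proof.* Stationarity follows by shifting all phases together. Fix all phases except $\phi_x$. Eliminating the other sites turns the eigenvalue equation into $\Theta_x(\vartheta)=\phi_x \pmod{2\pi}$, where $\Theta_x$ is the strictly increasing phase of a Blaschke product. The remaining eigenvalues have no weight at $x$ and do not depend on $\phi_x$.

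By first-order perturbation theory, a solution $\vartheta$ has weight $1/\Theta_x'(\vartheta)$ at $x$. Changing variables from $\phi_x$ to $\vartheta$ and summing over $x$ gives

$$\Big\langle\sum_jF(U,\vartheta_j)\Big\rangle=\sum_x\int_0^{2\pi}\frac{d\vartheta}{2\pi}\langle F(U^{x,\vartheta},\vartheta)\rangle ,$$

where $U^{x,\vartheta}$ has $\phi_x=\Theta_x(\vartheta)$. The Palm version is thus obtained by retuning one uniformly chosen phase. Level sets of $\Theta_x$ modulo $2\pi$ interlace, which gives (4) and hence simplicity. ∎

In the rest of Secs. 2–4, $\Xi$ is any process furnished by Theorem 2 or 2′. Put

$$n(s)=\Xi((0,s]),\qquad n^0(s)=\Xi^0((0,s]),\qquad Q_n(s)=\Pr(n(s)=n).$$

Apply (4) to $[0,s]$, where $\Xi^0$ has its extra point at the origin, and to $(0,s]$. This gives

$$n^0(s)=n(s)-B(s),\qquad B(s)\in\{0,1\}. \tag{6}$$

Write $\nabla f(n)=f(n+1)-f(n)$. The telescoping sum $f(n(s))-f(0)=\sum_{t\in\Xi\cap(0,s]}\nabla f\big(\Xi((t,s])\big)$ yields the Palm–Khinchin equation [14] for bounded $f$:

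$$\langle f(n(s))\rangle=f(0)+\int_0^s\langle\nabla f(n^0(t))\rangle\,dt. \tag{7}$$

The probability that a spacing exceeds $s$ is $\bar P(s)=\int_s^\infty P=\Pr(n^0(s)=0)$.

**Theorem 3.** *For almost every $s>0$,*

$$-Q_0'(s)=\bar P(s)=Q_0(s)+\Pr\big(n(s)=1,\ B(s)=1\big). \tag{8}$$

*Hence $e^sQ_0(s)$ is nonincreasing, and*

$$Q_0(s)\le e^{-s},\qquad \bar P(s)\le e^{1-s},\qquad A:=\liminf_{s\to\infty}\frac{-\ln\bar P(s)}{s}\ge1 .$$

*Proof.* Equation (8) follows from (6) and (7) with $f$ the indicator of $\{0\}$. It gives $Q_0'\le-Q_0$. Since $\bar P$ is nonincreasing, for $s\ge1$ we have $\bar P(s)\le\int_{s-1}^s\bar P\le Q_0(s-1)$. ∎

The critical tail can therefore never decay more slowly than the Poisson tail. In particular, the estimate $A=1/2\kappa$, obtained in [1,3] by extrapolating the Gaussian law to $n=0$, must fail whenever $\kappa>1/2$.

## 3. Probability of Finding $n$ Levels in an Interval

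In the insulator $n(s)$ is a Poisson variable of mean $s$, which we denote by $\Pi_s$. In the metal its distribution is much narrower. The next theorem compares the two laws at an arbitrary energy.

**Theorem 4.** *For every bounded or convex function $f$ on the nonnegative integers,*

$$\langle f(\Pi_s)\rangle=\langle f(n(s))\rangle+\int_0^s\big\langle B(t)\,\nabla^2f\big(n^0(t)+\Pi_{s-t}\big)\big\rangle\,dt, \tag{9}$$

*where $\Pi$ is independent of $(\Xi,\Xi^0)$. In particular, $\langle f(n(s))\rangle\le\langle f(\Pi_s)\rangle$ for every convex $f$.*

*Proof.* Let $f$ be bounded and put $f_t(n)=\langle f(n+\Pi_{s-t})\rangle$, so that $\partial_tf_t=-\nabla f_t$. By (6) and (7),

$$\frac d{dt}\langle f_t(n(t))\rangle=\big\langle\nabla f_t(n^0(t))-\nabla f_t(n(t))\big\rangle=-\big\langle B(t)\nabla^2f_t(n^0(t))\big\rangle .$$

Integration over $t$ gives (9).

Equation (9) also holds for affine $f$, because both means equal $s$. It therefore holds for $(n-m)_+=n-m+(m-n)_+$. A convex function is an affine function plus a nonnegative combination of these, and monotone convergence completes the proof. ∎

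The passage from a coupling such as (6) to a Poisson comparison is familiar from Stein's method [16]. What is new is that disordered spectra admit the coupling.

Falling factorials are convex on the nonnegative integers, so (1) holds with $b=1$. Taking $f(k)=(n/s)^k$ and using Markov's inequality, we obtain for $n\ge1$

$$Q_n(s)\le e^{\,n-s}(s/n)^n. \tag{10}$$

The same bound holds for the whole tail beyond $n$, on either side of the mean. For $|n-s|\ll s$ its logarithm is $-(n-s)^2/2s+O(|n-s|^3/s^2)$. This is a rigorous upper bound of the Gaussian form observed in [3].

The integrals $I_n=\int_0^\infty Q_n(s)\,ds$ were proposed in [3] as scaling variables. Take for $f$ in (7) the indicator of $\{0,\dots,m\}$ and let $s\to\infty$. With (10) this gives $\int_0^\infty\Pr(n^0(t)=m)\,dt=1$. By (6),

$$\Pr(n^0\le m)-\Pr(n\le m)=\Pr(n^0=m,\,B=1).$$

Integrating over the length of the interval, we find

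$$R_m:=\sum_{n=0}^m(1-I_n)=\int_0^\infty\Pr\big(n^0(t)=m,\ B(t)=1\big)\,dt\in[0,1]. \tag{11}$$

The values reported in [3] give $R_0,\dots,R_3\approx0.286,\ 0.326,\ 0.332,\ 0.334$, in agreement with this constraint.

## 4. Variance of the Number of Levels

The variance $\Sigma^2(s)$ of $n(s)$ grows logarithmically in the metal and equals $s$ in the insulator.

**Theorem 5.** *For all $s>0$,*

$$\Sigma^2(s)=s-2\int_0^s\langle B(t)\rangle\,dt. \tag{12}$$

*Thus $s-\Sigma^2(s)$ is nonnegative and nondecreasing, and $\kappa:=\limsup_{s\to\infty}\Sigma^2(s)/s\le1$. If $\Sigma^2(s)=s$ for arbitrarily large $s$, or if all $I_n=1$, then $\Xi$ is the Poisson process.*

*Proof.* Equation (12) is (9) with $f(n)=n^2$. In either case of equality, (12) or (11) gives $B(t)=0$ for almost all $t$, so $\Xi^0$ and $\Xi$ coincide on $(0,\infty)$. The reflected pair also satisfies (4) and has the same $Q_n$, so they coincide on $(-\infty,0)$ as well. Hence $\Xi^0$ is $\Xi$ with a point added at the origin. By the Slivnyak–Mecke theorem [14], this property characterizes the Poisson process. ∎

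The variable $B$ can be read off the local Green function. The levels of $H$ with weight at $x$ are the poles of $G_{xx}$. The corresponding levels of $H^{x,E}$ solve $G_{xx}(\lambda)=G_{xx}(E)$, and all other levels are common to the two operators.

Between consecutive poles, $G_{xx}$ increases from $-\infty$ to $+\infty$. Retuning therefore removes a level from $(E,E']$ exactly when $G_{xx}(E')<G_{xx}(E)$. Let $E_s$ lie $s$ unfolded units above $E$, and let $x$ be the site of Theorem 1. Then (12) gives, for almost every $s$ and along the subsequence defining the coupling,

$$\frac{d\Sigma^2}{ds}=\lim_{N\to\infty}\big\langle\operatorname{sgn}[G_{xx}(E_s)-G_{xx}(E)]\big\rangle . \tag{13}$$

The variance is also tied to the $I_n$. By (11),

$$\sum_{m<M}R_m=\int_0^\infty\Pr\big(B(t)=1,\ n^0(t)<M\big)\,dt.$$

Theorem 4 gives $\langle(n(t)-t)^4\rangle\le t+3t^2$. The conditions $n^0(t)<M$ and $t<M$ therefore disagree with probability at most $\min\{1,C(1+t)^2/(t-M)^4\}$, whose integral is $O(\sqrt M)$. With (12),

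$$\frac{\Sigma^2(M)}M=1-\frac2M\sum_{m<M}R_m+O(M^{-1/2}). \tag{14}$$

This is a form of the usual relation between fluctuations of counts and of spacings, here with a universal error bound. It gives $\kappa=1-2\sum_n(1-I_n)$ whenever the series converges. The four terms published in [3] give about $0.33$, against $0.27$ from the direct estimate there.

The constants in Theorems 3–5 are attained for $T=0$. They cannot be improved even among critical ensembles. The Ruijsenaars–Schneider matrices with parameter $0<a<1$ fall under Theorem 2′ and have $A=1/(1-a)$ and $\kappa=(1-a)^2$ [7]. Both tend to 1 as $a\to0$.

## 5. Retuning a Single Site

We now prove Theorem 1. For $\operatorname{Im}z>0$, define the Lorentzian $\ell_z$ and the harmonic extension $\hat p$ of $p$ by

$$\ell_z(v)=\frac{\operatorname{Im}z}{\pi|v-z|^2},\qquad\hat p(z)=\int p(v)\ell_z(v)\,dv .$$

We write $\overline{\mathbb C}_+$ for the closed upper half-plane together with the point at infinity, and $\langle\cdot\rangle_x$ for the average over $V_x$ alone.

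### 5.1 One-site identities

Fix $x$ and let $\eta=\operatorname{Im}z>0$. The Schur complement formula gives

$$G_{xx}=\frac1{V_x-\sigma_x},\quad G_{yx}=G_{xx}u_y,\quad G_{xy}=G_{xx}w_y,\quad G_{yy}=g_y+G_{xx}u_yw_y . \tag{15}$$

Here $\sigma_x$, $u$, $w$ and $g$ do not depend on $V_x$, and $u_x=w_x=1$. The function $\sigma_x(z)$ is rational, real on the real axis, and satisfies $\operatorname{Im}\sigma_x\ge\eta$.

With $\Gamma=(G-G^\dagger)/2i\ge0$, the Ward identity reads

$$\eta\sum_y|G_{xy}|^2=\eta\sum_y|G_{yx}|^2=\Gamma_{xx}=\pi\ell_{\sigma_x}(V_x),\qquad \eta\|u\|^2=\eta\|w\|^2=\operatorname{Im}\sigma_x. \tag{16}$$

In particular $\langle\Gamma_{xx}\rangle_x\le\pi\|p\|_\infty$.

The Hamiltonian $H^{x,E}$ has $V_x=\sigma_x(E)$. The spectral measure of $H$ at $x$ has mass $1/\sigma_x'(\lambda)$ at each solution of $\sigma_x(\lambda)=V_x$. The substitution $V_x=\sigma_x(E)$ gives the spectral averaging formula

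$$\Big\langle\sum_j|\psi_j(x)|^2F(H,\lambda_j)\Big\rangle_x=\int p(\sigma_x(E))\,F(H^{x,E},E)\,dE. \tag{17}$$

Hence $\rho(E)=\sum_x\langle p(\sigma_x(E))\rangle\le N\|p\|_\infty$.

For nearest-neighbor hopping, $\sigma_x(E)-E$ is a sum of $(2d)^2$ Green functions of the lattice without $x$. These obey the a priori bound $\langle|G_{yy'}(E)|^{1/2}\rangle\le C$ [17]. In case (a) it follows that $\rho(E)\ge cN$ for bounded $E$, as stated in Sec. 2.

We also need the following classical fact (see [18]):

$$\text{if $E$ has density $\ell_z$, then $\sigma_x(E)$ has density $\ell_{\sigma_x(z)}$.} \tag{18}$$

It follows from the Poisson formula for the bounded analytic functions $e^{it\sigma_x}$, $t>0$.

Equation (17) already represents a typical level by retuning. However, the weight $p(\sigma_x(E))$ is correlated with the nearby levels. Our task is to replace it by a smoothed weight $\hat p(\sigma_x(z))$, whose sum over $x$ does not fluctuate.

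**Lemma 1.** *Let $F$ be continuous on $\overline{\mathbb C}_+$, and let $\eta\le1$ with $N\eta^2\to\infty$. Then the variance of $N^{-1}\sum_xF(\sigma_x(z))$ tends to zero, uniformly in $\operatorname{Re}z$.*

*Proof.* We have $\sigma_x=V_x-1/G_{xx}$. Choose $M$ with $\Pr(|V_x|>M)\le\delta$. For $|v|\le M$, approximate $F(v-1/g)$ within $\delta$ by a bounded function $F_\delta(v,g)$ that is Lipschitz in $g$ uniformly in $v$. Set $F_\delta=0$ for $|v|>M$.

Group the random variables into the $N$ independent blocks $(V_x;\,T_{xy},\ y\ge x)$. Changing one block changes $G$ by an operator of rank at most 2 and norm at most $2/\eta$. The diagonal entries of $G$ thus change by at most $4/\eta$ in total. The Efron–Stein inequality bounds the variance of $N^{-1}\sum_xF_\delta(V_x,G_{xx})$ by $C_\delta/N\eta^2$. Let $N\to\infty$ and then $\delta\to0$. ∎

### 5.2 Averaging over an eigenvector

In this subsection we assume (a). Call a real function $\alpha(v,\sigma)$ *admissible* if it has the following three properties.

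- It is bounded, and Lipschitz in $\sigma$ uniformly in $v$.
- It vanishes unless $|v|\le M$ and $\sigma\in K$, for some $M$ and some compact subset $K$ of the open upper half-plane.
- For all $\sigma$,

$$\int\alpha(v,\sigma)\,p(v)\,\ell_\sigma(v)\,dv=0. \tag{19}$$

Fix $\tilde z=\tilde E+i\tilde\eta$ and put

$$a_x=\alpha(V_x,\sigma_x(\tilde z)),\qquad \bar a_j=\sum_xa_x|\psi_j(x)|^2 .$$

For $0<\theta\le1/2$, a *step* from $\tilde z$ is the random point $z=E+i\eta$, where $\eta=\theta\tilde\eta$ and $E$ has density $\ell_{\tilde z-i\eta}$, independently of $H$. The mean of a bounded analytic function after a step equals its value at $\tilde z$. With $\gamma(\sigma)=(\sigma-i)/(\sigma+i)$, define

$$D=\frac1N\sum_x\big\langle|\gamma(\sigma_x(z))-\gamma(\sigma_x(\tilde z))|^2\big\rangle\le4,$$

where the average includes the step.

**Lemma 2.** *For admissible $\alpha$ there is a constant $C$, depending only on $p$ and $\alpha$, such that*

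$$\frac1N\Big\langle\sum_j\ell_{\tilde z}(\lambda_j)\,\bar a_j^2\Big\rangle\le C\big(\sqrt\theta+\sqrt D\big). \tag{20}$$

*Proof.* Resolvent quantities with a tilde are taken at $\tilde z$, and the others at $z$.

*Reduction to a trace.* Let $a=\operatorname{diag}(a_x)$. In the eigenbasis of $H$ all terms of $\operatorname{Tr}(a\Gamma a\Gamma)$ are nonnegative, so

$$\operatorname{Tr}(a\Gamma a\Gamma)\ge\pi^2\sum_j\ell_z(\lambda_j)^2\,\bar a_j^2 .$$

The event $|E-\lambda|\le\eta$ has probability at least $c\eta\,\ell_{\tilde z}(\lambda)$, and on it $\ell_z(\lambda)\ge1/2\pi\eta$. The left side of (20) is therefore at most a constant times

$$X=\frac\eta N\sum_{x,y}\big\langle a_xa_y|\Gamma_{xy}|^2\big\rangle .$$

Let $K_1$ be a compact neighborhood of $K$ in the open half-plane. Call a site $x$ with $\tilde\sigma_x\in K$ *good* if $\sigma_x\in K_1$, and *bad* otherwise. At all remaining sites $a_x=0$. The type of $x$ does not depend on $V_x$. By Chebyshev's inequality and (16),

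$$\frac1N\sum_x\big\langle\mathbf 1_{x\text{ bad}}\,(1+\Gamma_{xx})\big\rangle\le CD. \tag{21}$$

For $y\ne x$, let $a_y(v)$ be the value of $a_y$ when $V_x=v$, and put

$$b_{xy}=\frac1{2M}\int_{-M}^Ma_y(v)\,dv,\qquad b_{xx}=0 .$$

These coefficients are bounded and depend neither on $V_x$ nor on $z$. Write $X=X_1+X_2$, where $X_1$ has $b_{xy}$ in place of $a_y$.

*The term $X_1$.* We use

$$4|\Gamma_{xy}|^2=|G_{xy}|^2+|G_{yx}|^2-2\operatorname{Re}(G_{xy}G_{yx}).$$

The last product is analytic in $z$, so its mean after the step is $\tilde G_{xy}\tilde G_{yx}$. By (16) at $\tilde z$, it contributes at most $C\eta/\tilde\eta=C\theta$.

By (15) and (16), the other two terms give

$$\eta\sum_yb_{xy}\big(|G_{xy}|^2+|G_{yx}|^2\big)=\beta_x\Gamma_{xx},$$

where $\beta_x$ is bounded and independent of $V_x$. By (19),

$$\langle a_x\Gamma_{xx}\rangle_x=\pi\int\alpha(v,\tilde\sigma_x)\,p(v)\,[\ell_{\sigma_x}(v)-\ell_{\tilde\sigma_x}(v)]\,dv .$$

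In modulus this is at most $C|\gamma(\sigma_x)-\gamma(\tilde\sigma_x)|$ for good $x$, and at most $C$ for bad $x$. Hence $|X_1|\le C(\theta+\sqrt D)$.

*The term $X_2$.* Bad sites $x$ contribute at most $CD$, by (16) and (21). For good $x$, the term $y=x$ contributes at most $C\eta\le C\theta$, because $\tilde\eta\le\operatorname{Im}\tilde\sigma_x\le C$.

Now let $x$ be good and $y\neq x$. Fix $z$ and all variables except $V_x=v\in[-M,M]$. Put

$$\Lambda_y=|u_y|+|w_y|,\qquad m_y=\min\{1,|\tilde u_y\tilde w_y|\}.$$

By (15), $|G_{xy}|+|G_{yx}|$ lies between $c\Lambda_y$ and $C\Lambda_y$.

Since $\alpha$ is Lipschitz with compact support, $a_y=\alpha(V_y,V_y-1/\tilde G_{yy})$ is a uniformly Lipschitz function of $\tilde G_{yy}$. The last formula in (15) then shows that $a_y(v)$ varies by at most $Cm_y$.

Let $\mu_y^{\rm g}$ and $\mu_y^{\rm b}$ be the Lebesgue measures of the sets of $v\in[-M,M]$ for which $y$ is good and bad, respectively. Outside these sets $a_y(v)=0$. Therefore

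$$\big\langle|a_x|\,|a_y-b_{xy}|\,|\Gamma_{xy}|^2\big\rangle_x\le C\Lambda_y^2\,m_y\,(\mu_y^{\rm g}+\mu_y^{\rm b}). \tag{22}$$

Consider first the bad set. Since $p$ is bounded below on $[-M,M]$,

$$\Lambda_y^2\mu^{\rm b}_y\le C\big\langle\mathbf 1_{y\text{ bad}}\,(|G_{xy}|^2+|G_{yx}|^2)\big\rangle_x .$$

Take the full average, sum over $x$ with (16), and use (21). This part contributes at most $CD$ to $X_2$.

On the good set we have $|\Gamma_{xy}|^2\le\Gamma_{xx}\Gamma_{yy}\le C$. The function

$$q(v)=2i\,|v-\sigma_x|^2\,\Gamma_{xy}=w_y(v-\bar\sigma_x)-\bar u_y(v-\sigma_x)$$

is affine in $v$ and is bounded by $C$ on a subset of $[-M,M]$ of measure $\mu^{\rm g}_y$. Its two coefficients are therefore at most $C/\mu_y^{\rm g}$. Its values at $\sigma_x$ and $\bar\sigma_x$ are $2i\,w_y\operatorname{Im}\sigma_x$ and $2i\,\bar u_y\operatorname{Im}\sigma_x$. It follows that $\Lambda_y\mu_y^{\rm g}\le C$.

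By (16), the good part of (22), multiplied by $\eta$ and summed over $y$, is thus at most

$$C\eta\sum_y\Lambda_ym_y\le C\eta\Big(\sum_y\Lambda_y^2\Big)^{1/2}\Big(\sum_y|\tilde u_y\tilde w_y|\Big)^{1/2}\le\frac{C\eta}{\sqrt{\eta\tilde\eta}}=C\sqrt\theta .$$

Adding all contributions proves (20). ∎

### 5.3 Replacing the weight

For a given $\alpha$, define the remainder

$$r(\sigma)=\int\big|p(v)-\hat p(\sigma)-\alpha(v,\sigma)p(v)\big|\,\ell_\sigma(v)\,dv ,$$

and let $r_0$ be its value for $\alpha=0$. Put $\zeta_0=E_0+i\eta_0$.

**Lemma 3.** *In case (a), for every $\delta>0$ there is an admissible $\alpha$ with $\sup r\le\delta$. In case (b), $\langle r_0(\sigma_x(\zeta_0))\rangle\to0$, and the conclusion of Lemma 1 holds for $F=\hat p$ at $z=\zeta_0$.*

*Proof.* (a) The function $\widehat{p^2}-\hat p^2$ is continuous on $\overline{\mathbb C}_+$, vanishes on the boundary, and dominates $r_0^2$. So $r_0\le\delta/2$ outside a compact subset of the open half-plane. Choose a smooth cutoff $0\le\chi\le1$ that equals one on this subset and has compact support $K$.

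Let $\hat p_M(\sigma)$ be the mean of $p$ under $\ell_\sigma$ conditioned on $[-M,M]$. Then

$$\alpha(v,\sigma)=\chi(\sigma)\,\mathbf 1_{|v|\le M}\,\big[1-\hat p_M(\sigma)/p(v)\big]$$

is admissible. As $M\to\infty$, the mass of $\ell_\sigma$ outside $[-M,M]$ and the difference $\hat p_M-\hat p$ tend to zero uniformly on $K$. Thus $r\le(1-\chi)r_0+\delta/2\le\delta$ for large $M$.

(b) Here $r_0=2\hat p\,(1-W\hat p)$. Both $\hat p$ and $r_0$ are bounded, and continuous on $\overline{\mathbb C}_+$ except at $\pm W/2$. Moreover $r_0$ vanishes on the rest of the boundary. Since $V_x$ is bounded,

$$\frac{\operatorname{Im}\sigma_x}{1+|\sigma_x|^2}\le C\operatorname{Im}G_{xx}\to0$$

in probability, so $\sigma_x$ approaches the boundary. Both claims follow by cutting off near $\pm W/2$, once we show

$$\Pr(|\sigma_x\mp W/2|\le\delta)\le C\delta. \tag{23}$$

At a neighbor of $x$ the vector $(H-\zeta_0)u$ vanishes, while $u_x=1$. The potentials are bounded, and so is $\zeta_0$, because $J$ meets the spectrum. Hence $|u_y|\ge c$ at one of the other $2d$ sites $y$ that enter this equation.

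For two values $v_1,v_2$ of $V_y$, the resolvent identity for the real symmetric $H$ gives

$$|\sigma_x(v_1)-\sigma_x(v_2)|=|v_1-v_2|\,|u_y(v_1)\,u_y(v_2)| .$$

So the values of $V_y$ for which both $|u_y|\ge c$ and $|\sigma_x\mp W/2|\le\delta$ form a set of diameter at most $2\delta/c^2$. Summing over the $2d$ sites gives (23). ∎

### 5.4 Proof of Theorem 1

For fixed $\tilde z$, define a positive measure $\mathcal M_{\tilde z}$ on triples $(H,H^0,E)$ by

$$\int\Phi\,d\mathcal M_{\tilde z}=\sum_x\Big\langle\hat p(\sigma_x(\tilde z))\int\Phi(H,H^{x,E},E)\,\ell_{\tilde z}(E)\,dE\Big\rangle .$$

It is supported on single-site retunings. We identify its two marginals.

Let $|F|\le1$. Apply (17) to $(1-a_x)\,\ell_{\tilde z}F$, sum over $x$, and use (18). This gives

$$\Big|\Big\langle\sum_j\ell_{\tilde z}(\lambda_j)F(H,\lambda_j)\Big\rangle-\int F(H^0,E)\,d\mathcal M_{\tilde z}\Big|\le\Big\langle\sum_j\ell_{\tilde z}(\lambda_j)|\bar a_j|\Big\rangle+\sum_x\langle r(\sigma_x(\tilde z))\rangle. \tag{24}$$

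In case (b), take $\tilde z=\zeta_0$ and $\alpha=0$. The right side of (24) is $o(N)$ by Lemma 3.

In case (a), take $\alpha$ from Lemma 3, and let $\zeta_1,\dots,\zeta_m$ be successive steps starting from $\zeta_0$. The sequence $\gamma(\sigma_x(\zeta_k))$ is a martingale bounded by one, so its mean squared increments sum to at most one. For some deterministic $k<m$, the mean of $D$ at $\tilde z=\zeta_k$ is therefore at most $1/m$.

Choose this random $\tilde z$. By Lemma 2, the Cauchy–Schwarz inequality and $\rho\le N\|p\|_\infty$, the mean of the right side of (24) is at most

$$N\big[\delta+C_\delta(\theta+1/m)^{1/4}\big].$$

Given $\epsilon>0$, we make this at most $\epsilon N$ by fixing first $\delta$ and then $\theta$ and $m$, all independently of $N$.

In both cases, let $\mathcal M$ be the mean of $\mathcal M_{\tilde z}$ over $\tilde z$. The mean of $\ell_{\tilde z}$ is $\ell_{\zeta_0}$. For large $N$ the following statements hold up to $O(\epsilon N)$ in total variation.

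1. By (24), the $(H^0,E)$-marginal of $\mathcal M$ is the measure $F\mapsto\big\langle\sum_j\ell_{\zeta_0}(\lambda_j)F(H,\lambda_j)\big\rangle$. In particular, the $E$-marginal is $\ell_{\zeta_0}(E)\rho(E)\,dE$.

2. The $(H,E)$-marginal is the product of the law of $H$ with a measure in $E$. Indeed, $\operatorname{Im}\tilde z$ is at least a fixed multiple of $\eta_0\gg N^{-1/2}$. Lemmas 1 and 3 then allow us to replace $\sum_x\hat p(\sigma_x(\tilde z))$ by its disorder average. By item 1, the measure in $E$ is $\ell_{\zeta_0}\rho\,dE$.

Multiply $\mathcal M$ by $\mathbf 1_J(E)/[n_J\,\ell_{\zeta_0}(E)]$. By (3), this factor is at most $C/N$. After normalization we obtain a probability measure on single-site retunings. Its marginals are within $O(\epsilon)$ of the laws of a typical energy and of a typical level.

Couple each marginal maximally with its target law. The result is a coupling of the two laws that fails with probability $O(\epsilon)$. Since $\epsilon$ is arbitrary, Theorem 1 follows. ∎

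## 6. Conclusions

We have shown that the local spectrum of a system with diagonal disorder interlaces with its own Palm version. This property makes Poisson statistics extremal for the gap probability, for the number variance and for every convex function of the level number. It gives the optimal bounds $A\ge1$ and $\kappa\le1$ and the constraints (11) on the scaling variables $I_n$. Equations (8), (9) and (12) express the deviations from the Poisson law through one variable $B$, which records whether the local Green function decreases across the interval.

For Gaussian or Cauchy disorder, and for random-phase networks, no assumption about the transition is used. For the box distribution we assumed that the order parameter vanishes.

The bounds are one-sided and hold for every subsequential limit. We have not proved that the critical limit is unique or that $Q_n$ obeys a central limit theorem. The strict inequalities $1<A<\infty$ and $0<\kappa<1$ in three dimensions also remain unproved.

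## References

1. B. L. Altshuler, I. Kh. Zharekeshev, S. A. Kotochigova and B. I. Shklovskii: Sov. Phys. JETP **67** (1988) 625.
2. B. I. Shklovskii, B. Shapiro, B. R. Sears, P. Lambrianides and H. B. Shore: Phys. Rev. B **47** (1993) 11487.
3. I. Kh. Zharekeshev and B. Kramer: *Universal Fluctuations in Spectra of Disordered Systems at the Anderson Transition*, Jpn. J. Appl. Phys. **34** (1995); cond-mat/9506114.
4. A. G. Aronov, V. E. Kravtsov and I. V. Lerner: JETP Lett. **59** (1994); cond-mat/9402027.
5. I. Kh. Zharekeshev and B. Kramer: Phys. Rev. Lett. **79** (1997) 717, and cond-mat/9810286; A. M. García-García and E. Cuevas: Phys. Rev. B **75** (2007) 174203.
6. J. T. Chalker, V. E. Kravtsov and I. V. Lerner: JETP Lett. **64** (1996) 386; E. Bogomolny and O. Giraud: Phys. Rev. Lett. **106** (2011) 044101.
7. E. Bogomolny, O. Giraud and C. Schmit: Phys. Rev. Lett. **103** (2009) 054103; Nonlinearity **24** (2011) 3179.
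8. F. Evers and A. D. Mirlin: Rev. Mod. Phys. **80** (2008) 1355.
9. N. Minami: Commun. Math. Phys. **177** (1996) 709; F. Germinet and F. Klopp: arXiv:1011.1832.
10. OpenAI: *Absolutely Continuous Spectrum for Weak-Disorder Anderson Models in Dimensions at Least Three*, preprint (2026), github.com/openai/math. See also *Delocalization and Bulk Universality for Finite-Volume Anderson Models at Weak Disorder*, arXiv:2612.36895.
11. J.-M. Combes, F. Germinet and A. Klein: J. Stat. Phys. **135** (2009) 201; arXiv:0804.3202.
12. F. Wegner: Z. Phys. B **44** (1981) 9; B. Simon and T. Wolff: Commun. Pure Appl. Math. **39** (1986) 75.
13. B. Valkó and B. Virág: *Palm measures for Dirac operators and the Sine$_\beta$ process*, arXiv:2207.10626.
14. D. J. Daley and D. Vere-Jones: *An Introduction to the Theory of Point Processes*, Vols. I and II (Springer, New York, 2003 and 2008).
15. J. T. Chalker and P. D. Coddington: J. Phys. C **21** (1988) 2665.
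16. A. D. Barbour, L. Holst and S. Janson: *Poisson Approximation* (Oxford University Press, 1992); F. Daly: *Negative dependence and stochastic orderings*, ESAIM Probab. Stat. **20** (2016) 45.
17. M. Aizenman and S. Molchanov: Commun. Math. Phys. **157** (1993) 245.
18. M. Aizenman and S. Warzel: Probab. Theory Relat. Fields **163** (2015) 61.
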